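\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calM}{\mathcal M}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\calS}{\mathcal S}
\newcommand{\Qd}{{\mathcal Q}_\delta}
\newcommand{\Sd}{{\mathcal S}_\delta}
\newcommand{\PI}{\mathit{PI}}
\newcommand{\Prof}{\mathit{Prof}}
\newcommand{\val}{\mathit{val}}
\newcommand{\supp}{\mathit{supp}}
\newcommand{\goes}[1]{\xrightarrow{\,#1\,}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}

\title{Deciding Quiescent Consistency by Counting in Binary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A concurrent object is quiescent consistent if each of its runs can be
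turned into a run of its specification by reordering events, without
moving any event past a moment at which the object is idle. The
\emph{correctness} problem asks whether this holds for an
implementation and a specification given as finite automata. Dongol
and Hierons showed that the problem is decidable, coNP-hard and in
EXPSPACE. In this paper, we give a short proof of their theorem that
uses neither trace theory nor semilinear sets. When the numbers of
events between idle moments are written in binary, correctness becomes
ordinary language inclusion between two automata of exponential size.
The construction needs only Euler's criterion for paths and addition
with carries.

We also recover the PSPACE bound for the restricted problem. A separate
pumping lemma sharpens EXPSPACE to coNEXPTIME, the optimal bound from
the journal version of their work.
\end{abstract}

\section{Introduction}

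The operations of a concurrent object may overlap, so its runs can only
be compared with those of a sequential specification after some
reordering. Quiescent consistency \cite{AHS94,Derrick14} is a liberal
rule for doing this. A run is cut into \emph{blocks} at the points
where no operation is in progress. The events inside a block may be
permuted freely, but the blocks must stay in order.

Dongol and Hierons \cite{DH15} studied the \emph{correctness} problem
for this condition: is every run of a given finite-state implementation
allowed by a given finite-state specification? They showed that it is
decidable, coNP-hard and in EXPSPACE. They later raised the lower bound
to coNEXPTIME \cite{DH16} and matched it from above \cite{DH17}.

The upper bound is difficult because a block can be arbitrarily long,
so a finite automaton cannot remember how often each event has occurred
in it. Even for a single block, one must decide inclusion between the
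Parikh images of two regular languages. The proof in \cite{DH15}
therefore calls on Huynh's theorem about that problem \cite{Huynh85},
and on three further quantitative results about semilinear sets.

Our observation is that the automaton need not count the events itself.
We give it the counts as input, in binary, and it only has to
\emph{check} them. It does so by guessing, one bit at a time, how often
each transition is used. The contributions are as follows.
\begin{enumerate}
\item We reduce correctness to inclusion between two finite automata of
  exponential size. This proves decidability and the EXPSPACE bound
  together. With a direct lower bound, it gives the whole correctness
  theorem of \cite{DH15} (Theorem~\ref{thm:main}).
\item We show that the PSPACE bound for blocks of bounded length
  follows in the same way (Theorem~\ref{thm:restricted}).
\item We obtain the coNEXPTIME upper bound from the same automata and
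  one more lemma (Theorem~\ref{thm:conexp}). The first two items do not
  depend on this one.
\end{enumerate}
These bounds are known; it is the proofs that we contribute. The two
main ingredients are also classical: describing paths by linear
equations, as in \cite{SSMH04,Kop15}, and checking linear equations
with a finite automaton \cite{Buchi60,BC96}.

Section~\ref{sec:background} fixes the model, and
Section~\ref{sec:qc} restates quiescent consistency in terms of event
counts. Section~\ref{sec:correctness} proves the main theorem and its
restricted version, and Section~\ref{sec:short} proves the sharper
bound. Earlier work is discussed in Section~\ref{sec:conclusions}.

\section{Background}
\label{sec:background}

This section recalls the model of \cite{DH15}
(Section~\ref{sec:model}) and sets up our notation for vectors
(Section~\ref{sec:vectors}).

\subsection{Problem representation}
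\label{sec:model}

A \emph{finite automaton} (FA) $\calM$ may be non-deterministic. Its
language is $L(\calM)$, and its \emph{size} is the total number of its
states, letters and transitions. Inclusion between two FA, with or
without empty transitions, is decidable in polynomial space: guess a
counterexample letter by letter, store only the two sets of states
reached, and apply Savitch's theorem \cite{Savitch70}.

Let $\Sigma$ be a finite set of \emph{events}. Each is an invocation or
a response, and belongs to a process and an operation. A response
\emph{matches} an invocation with the same process and operation. A
\emph{run} is a word over $\Sigma$. It is \emph{sequential} if it is a
prefix of a concatenation of pairs $e\,\widehat e$, where $\widehat e$
is a response matching the invocation $e$. It is \emph{legal} if its
restriction to each process is sequential, and \emph{quiescent} if
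every invocation in it has a later matching response.

The input consists of two FA over $\Sigma$, an implementation $\calQ$
and a specification $\calS$. The alphabet is part of the input. We keep
the standing assumptions of \cite{DH15}.

\begin{assumption}
\label{asm:model}
The runs of $\calQ$ and $\calS$ are legal, and those of $\calS$ are
sequential. In both automata, a path from the initial state has a
quiescent label exactly when its last state is final.
\end{assumption}

\subsection{Vectors}
\label{sec:vectors}

The \emph{Parikh image} $\PI(\sigma)\in\nat^\Sigma$ of a run $\sigma$
records how often each event occurs in it. Two runs are permutations of
one another iff their Parikh images agree. The \emph{support}
$\supp(x)$ of a vector $x$ is the set of indices of its non-zero
entries. We identify an index with the corresponding unit vector, and
pad a vector with zeros when using it over a larger index set.

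A \emph{digit} is an element of $\{0,1\}^\Sigma$. The \emph{value} of a
word of digits is
\[
  \val(d_0d_1\ldots d_{\ell-1})=\sum_{i<\ell}2^id_i .
\]
Every vector in $\nat^\Sigma$ is the value of some word of digits.

\section{Quiescent consistency}
\label{sec:qc}

We now define correctness and express it as an inclusion between sets
of sequences of vectors. Cutting a quiescent run after each of its
non-empty quiescent prefixes divides it into \emph{blocks}. These are
the end-to-end quiescent runs of \cite{DH15}.

\begin{definition}
\label{def:allowed}
A quiescent run with blocks $\sigma_1,\ldots,\sigma_k$ is
\emph{allowed} by $\calS$ if $\sigma_1'\ldots\sigma_k'\in L(\calS)$ for
some permutations $\sigma'_i$ of the $\sigma_i$. The implementation
$\calQ$ is \emph{correct} if $\calS$ allows every run in $L(\calQ)$.
\end{definition}

As in \cite{DH15}, we mark the ends of blocks with a new letter
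$\delta$. To form $\Qd$ from $\calQ$, give each final state $q$ a new
non-final companion $q'$, redirect to $q'$ every transition that enters
$q$, and add the transition $(q',\delta,q)$. To form $\Sd$ from
$\calS$, add a $\delta$-loop at every state.

\begin{definition}
The set of \emph{profiles} of an FA $\calM$ over
$\Sigma\cup\{\delta\}$ is
\[
 \Prof(\calM)=\{(\PI(\sigma_1),\ldots,\PI(\sigma_k)) \mid
   k\ge0,\ \sigma_i\in\Sigma^*,\
   \sigma_1\delta\ldots\sigma_k\delta\in L(\calM)\}.
\]
\end{definition}

\begin{lemma}
\label{lem:profiles}
$\calQ$ is correct iff $\Prof(\Qd)\subseteq\Prof(\Sd)$.
\end{lemma}
\begin{proof}
By Assumption~\ref{asm:model}, $\Qd$ accepts
$\sigma_1\delta\ldots\sigma_k\delta$ iff $\sigma_1,\ldots,\sigma_k$ are
the blocks of a run in $L(\calQ)$. Also, $\Sd$ accepts
$\sigma'_1\delta\ldots\sigma'_k\delta$ iff
$\sigma'_1\ldots\sigma'_k\in L(\calS)$. The inclusion thus restates
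Definition~\ref{def:allowed}.
\end{proof}

\section{The correctness problem}
\label{sec:correctness}

We first prove the lower bound (Section~\ref{sec:lower}), then the
upper bound (Section~\ref{sec:upper}), and finally treat blocks of
bounded length (Section~\ref{sec:restricted}).

\subsection{Lower bound for unrestricted quiescent consistency}
\label{sec:lower}

Hardness does not require any concurrency. We start from the standard
fact that deciding whether an FA accepts all of $\{0,1\}^*$ is
PSPACE-hard \cite{MS72}.

\begin{lemma}
\label{lem:lower}
The correctness problem is PSPACE-hard, and hence coNP-hard, even if
every block has two events.
\end{lemma}
\begin{proof}
Given an FA $\calA$ over $\{0,1\}$, add a new state with a
$\#$-transition to it from every final state, and then make all states
final. Call the result $\calA'$. Let $\mathcal U$ be the two-state FA
for $\{0,1\}^*\{\varepsilon,\#\}$, with both states final. Then
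$L(\mathcal U)\subseteq L(\calA')$ iff $L(\calA)=\{0,1\}^*$.

Take one process, with an invocation $e_a$ and a matching response
$\widehat e_a$ for each $a\in\{0,1,\#\}$. Obtain $\calQ$ from
$\mathcal U$, and $\calS$ from $\calA'$, by replacing each
$a$-transition with a path labelled $e_a\widehat e_a$ through a new
non-final state. Assumption~\ref{asm:model} holds. Every block has the
form $e_a\widehat e_a$, and reversing any block gives a run that is not
sequential. So $\calQ$ is correct iff $L(\calQ)\subseteq L(\calS)$,
that is, iff $L(\mathcal U)\subseteq L(\calA')$.
\end{proof}

\subsection{Upper bound for unrestricted quiescent consistency}
\label{sec:upper}

We show that the profiles of an FA, written in binary, form a regular
language. Fix an FA $\calM$ over $\Sigma\cup\{\delta\}$ of size $N$.
Let $M$ be its set of states and $T$ its set of transitions with labels
in $\Sigma$. We write $p\goes{v}q$ if some path from $p$ to $q$ uses
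only transitions in $T$ and has a label with Parikh image $v$.

Let $A$ be the matrix, with rows indexed by the disjoint union of
$\Sigma$ and $M$, whose column for the transition $(r,e,s)\in T$ is
$e+s-r$. Thus a transition produces its label and its target, and
consumes its source. A set $E\subseteq T$ is \emph{rooted at $p$} if
the source of each of its transitions can be reached from $p$ using
only transitions in $E$. The next lemma is Euler's criterion, and we
include the usual proof.

\begin{lemma}
\label{lem:euler}
$p\goes{v}q$ iff there is an $x\in\nat^T$ such that $p-q+Ax=v$ and
$\supp(x)$ is rooted at $p$.
\end{lemma}
\begin{proof}
Given a path, let $x_t$ be the number of times it uses $t$. The support
is rooted at $p$, and the states in $Ax$ telescope to $q-p$.

Conversely, form the multigraph with $x_t$ copies of each $t$. The rows
indexed by $M$ say that every state is entered as often as it is left,
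except for one extra exit from $p$ and one extra entry to $q$. So a
walk from $p$ that repeats no edge can only get stuck at $q$. Let
$\rho$ be a longest such walk from $p$ to $q$. The unused edges enter
and leave each state equally often. If there are any then, by
rootedness, one of them leaves a state on $\rho$. Following unused
edges from that state leads back to it, and splicing this cycle into
$\rho$ contradicts maximality. Hence $\rho$ uses every edge, and the
rows indexed by $\Sigma$ say that its label has Parikh image $v$.
\end{proof}

An automaton can check this equation as one checks a sum by hand. It
reads the digits of $v$, guesses those of $x$, and remembers a carry
$c$ together with the support $E$ seen so far.

\begin{definition}
For $p,q\in M$, the FA $\calB_{p,q}$ reads digits and is defined as
follows.
\begin{itemize}
\item Its states are the pairs $(E,c)$ with $E\subseteq T$ and
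  $c\in\{-N,\ldots,N\}^{\Sigma\cup M}$.
\item Its initial state is $(\emptyset,p-q)$. Its final states are the
  pairs $(E,0)$ with $E$ rooted at $p$.
\item On digit $d$, it may move from $(E,c)$ to $(E\cup\supp(z),c')$
  for any $z\in\{0,1\}^T$ such that
  \begin{equation}
  \label{eq:carry}
    c+Az=d+2c' .
  \end{equation}
\end{itemize}
\end{definition}

\begin{example}
Let $T$ consist of $t=(p,e,q)$ and $t'=(q,\widehat e,p)$. The path of
length seven from $p$ to $q$ has Parikh image $(4,3)$, which is the
value of $(0,1)(0,1)(1,0)$. The FA $\calB_{p,q}$ accepts this word by
guessing $z=t',t',t$ in turn. The carry remains $p-q$ for two steps and
then becomes $0$.
\end{example}

\begin{lemma}
\label{lem:carry}
$\calB_{p,q}$ accepts a word $w$ iff $p\goes{\val(w)}q$.
\end{lemma}
\begin{proof}
Let $w=d_0\ldots d_{\ell-1}$ and $v=\val(w)$. Suppose that $w$ is
accepted with guesses $z_0,\ldots,z_{\ell-1}$, and put
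$x=\sum_i2^iz_i$. Multiply the $i$th instance of \eqref{eq:carry} by
$2^i$ and add. The intermediate carries cancel, leaving $p-q+Ax=v$. The
final set $E$ is $\supp(x)$, so Lemma~\ref{lem:euler} gives
$p\goes{v}q$.

Conversely, take $x$ from Lemma~\ref{lem:euler}. If $t$ has label $e$
then $x_t\le v_e<2^\ell$, so $x=\sum_{i<\ell}2^iz_i$ with
$z_i\in\{0,1\}^T$. The integer vectors
\[
  c_i=\sum_{i\le j<\ell}2^{j-i}(d_j-Az_j)\qquad(0\le i\le\ell)
\]
satisfy $c_0=v-Ax=p-q$, $c_\ell=0$ and $c_i+Az_i=d_i+2c_{i+1}$. The
entries of $c_0$ and of each $Az_i-d_i$ lie in $[-N,N]$. Since
$c_{i+1}$ is the average of $c_i$ and $Az_i-d_i$, the same holds for
every $c_i$. The guesses $z_i$ therefore lead to the final state
$(\supp(x),0)$.
\end{proof}

Joining these automata along the $\delta$-transitions proves the main
result.

\begin{theorem}
\label{thm:main}
Correctness for quiescent consistency is decidable, coNP-hard and in
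EXPSPACE.
\end{theorem}
\begin{proof}
Hardness is Lemma~\ref{lem:lower}. For the upper bound, let
$\calB[\calM]$ consist of the states of $\calM$ and disjoint copies of
all the $\calB_{p,q}$. Add an empty transition from $p$ to the initial
state of each $\calB_{p,q}$. For each transition $(q,\delta,r)$ of
$\calM$, add $\delta$-transitions from the final states of each
$\calB_{p,q}$ to $r$. The initial and final states of $\calB[\calM]$
are those of $\calM$. By Lemma~\ref{lem:carry},
\[
  L(\calB[\calM])=\{w_1\delta\ldots w_k\delta \mid
     (\val(w_1),\ldots,\val(w_k))\in\Prof(\calM)\}.
\]
Every vector is the value of some word, so Lemma~\ref{lem:profiles}
gives
\begin{equation}
\label{eq:main}
  \calQ\text{ is correct}\quad\text{iff}\quad
  L(\calB[\Qd])\subseteq L(\calB[\Sd]).
\end{equation}
Each $\calB_{p,q}$ has at most $2^N(2N+1)^N$ states, and there are at
most $2^N$ choices for each of $d$ and $z$. Hence $\calB[\calM]$ can be
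written down in time $2^{O(N\log N)}$. Testing the inclusion in
\eqref{eq:main} takes space polynomial in the size of the two automata,
and so exponential in the size of the input.
\end{proof}

\subsection{Upper bound for restricted quiescent consistency}
\label{sec:restricted}

When blocks are short, a whole Parikh image can serve as one letter and
no arithmetic is needed.

\begin{theorem}
\label{thm:restricted}
Fix $b\ge2$. For implementations whose blocks have at most $b$ events,
the correctness problem is PSPACE-complete.
\end{theorem}
\begin{proof}
Hardness is Lemma~\ref{lem:lower}. Let $V$ be the set of Parikh images
of runs of length at most $b$. Form $\calM^b$ from $\calM$ by replacing
its transitions with the triples $(p,\PI(\sigma),r)$ such that
$\sigma\in\Sigma^*$, $|\sigma|\le b$ and $\sigma\delta$ labels a path
from $p$ to $r$. There are at most $(N+1)^{b+1}$ such paths, so this
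takes polynomial time, and $L(\calM^b)=\Prof(\calM)\cap V^*$. Since
$\Prof(\Qd)\subseteq V^*$, Lemma~\ref{lem:profiles} shows that $\calQ$
is correct iff $L(\Qd^b)\subseteq L(\Sd^b)$.
\end{proof}

\section{Short counterexamples}
\label{sec:short}

The proof of the theorem of \cite{DH15} is now complete. In this
section we go further and show that, if the inclusion in
\eqref{eq:main} fails, then it fails on a word of exponential length.
We write $\|\cdot\|$ for the maximum norm and use two textbook facts
\cite{Schrijver86}.
\begin{itemize}
\item (Dirichlet) For $\alpha\in\mathbb R^n$ and an integer $L\ge2$,
  there are an integer $1\le j\le L^n$ and a vector $g\in\mathbb Z^n$
  with $\|j\alpha-g\|<1/L$.
\item (Carath\'eodory) A non-negative combination of finitely many real
  vectors is a non-negative combination of a linearly independent
  subset of them.
\end{itemize}

Keep the notation of Section~\ref{sec:upper}, and put
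\[
  D=N!,\qquad L=2ND,\qquad R=N\cdot D!\cdot L^N,\qquad K=3NRL^{N+1}.
\]
Then $\log K=2^{O(N\log N)}$. We shorten a large vector by subtracting
a much smaller one that points in almost the same direction. This use
of Dirichlet's theorem is borrowed from Frank and Tardos \cite{FT87}.

\begin{lemma}
\label{lem:pump}
If $v\in\nat^\Sigma$ and $\|v\|>K$, there is a non-zero
$u\in\nat^\Sigma$ with $u\le v$ such that, for all $p,q\in M$, we have
$p\goes{v}q$ iff $p\goes{v-u}q$.
\end{lemma}
\begin{proof}
Apply Dirichlet's theorem to $v/\|v\|$ to obtain $j$ and $g$, and let
$\lambda=j/\|v\|$. Then
\[
  \|\lambda v-g\|<1/L\qquad\text{and}\qquad \lambda<1/(3NRL).
\]
The entries of $\lambda v$ lie in $[0,j]$ and one equals $j$, so the
same is true of the integer vector $g$. Put $u=D!\cdot g$. It is
non-zero, and its entries sum to at most $R$. If $u_e>0$ then
$\lambda v_e>1/2$, and so $v_e>R$. Hence $u\le v$.

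Let $v^*$ be $v$ or $v-u$, and let $x$ witness $p\goes{v^*}q$ as in
Lemma~\ref{lem:euler}. Let $H=\{t\in T\mid x_t>R\}$. It suffices to
find $y\in\nat^T$ with $\supp(y)\subseteq H$ and $Ay=u$. Indeed, every
transition has exactly one label, so the entries of such a $y$ have the
same sum as those of $u$, which is at most $R$. Then $x+y$ and $x-y$
are non-negative and have the same support as $x$. They witness
$p\goes{v^*\pm u}q$, which gives both implications.

To find $y$, let $x'$ agree with $x$ on $H$ and be zero elsewhere. The
vector
\[
  Ax'-v=(v^*-v)+(q-p)-A(x-x')
\]
has norm at most $R+1+NR\le3NR$. Therefore
$\|\lambda Ax'-g\|<2/L=1/(ND)$. By Carath\'eodory's theorem,
$\lambda Ax'$ is a non-negative combination of linearly independent
columns of $A$ indexed in $H$. Extend these columns by unit vectors to
an invertible matrix $C$. Then $\lambda Ax'=Cf$, where $f\ge0$ and $f$
is zero on the added columns.

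The matrix $C$ has order at most $N$ and entries in $\{-1,0,1\}$. So
$\Delta=|\det C|$ lies in $\{1,\ldots,D\}$ and, by Cramer's rule, the
entries of $\Delta C^{-1}$ are integers of absolute value at most $D$.
The integer vector $h=\Delta C^{-1}g$ thus satisfies
\[
  \|h-\Delta f\|\le ND\,\|g-Cf\|<1 .
\]
It follows that $h\ge0$ and that $h$ is zero on the added columns.
Since $Ch=\Delta g$, we may take $y=(D!/\Delta)\,h$, read as a vector
indexed by $T$.
\end{proof}

It remains to bound the number of blocks, for which we repeat a
counting argument from \cite{DH15}.

\begin{theorem}
\label{thm:conexp}
Correctness for quiescent consistency is in coNEXPTIME.
\end{theorem}
\begin{proof}
Let $\calM$ be the disjoint union of $\Qd$ and $\Sd$, with either
initial state. Suppose that $\calQ$ is not correct, and choose
$(v_1,\ldots,v_k)\in\Prof(\Qd)\setminus\Prof(\Sd)$ with $k$ minimal.
Fix an accepting path of $\Qd$ with this profile, and let $q_i$ be its
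state after $i$ blocks and their markers. Let $S_i$ be the set of
states that $\Sd$ can reach on words with profile $(v_1,\ldots,v_i)$.
Then $S_{i+1}$ depends only on $S_i$ and $v_{i+1}$. If
$(q_i,S_i)=(q_j,S_j)$ for some $i<j$, deleting $v_{i+1},\ldots,v_j$
would give a shorter counterexample. Hence $k<N2^N$.

Replacing $v_i$ by the smaller vector from Lemma~\ref{lem:pump} does
not affect membership in either set of profiles. By doing so
repeatedly, we may assume that $\|v_i\|\le K$ for all $i$. The
inclusion in \eqref{eq:main} then fails on a word of length at most
$N2^N(\log_2K+2)=2^{O(N\log N)}$. A non-deterministic machine can guess
such a word, build both automata, and test membership in each, all in
exponential time.
\end{proof}

\section{Conclusions}
\label{sec:conclusions}

Quiescent consistency depends only on the sequence of event counts of a
run, and for a finite automaton these sequences form a regular language
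when written in binary. Table~\ref{tab:comparison} shows what this
replaces in \cite{DH15}. The comparison is with that version; the later
versions \cite{DH16,DH17} are cited only for their results, and we do
not reprove their coNEXPTIME lower bound. We have also not revisited
the separate results of \cite{DH15} on membership and on quiescent
sequential consistency.

\begin{table}[ht]
\centering\small
\begin{tabular}{p{3.1cm}|p{7cm}|p{4.4cm}}
\textbf{Step} & \textbf{Used in \cite{DH15}} & \textbf{Used here}\\
\hline
Lower bound & Hardness of Parikh image inclusion \cite{KT10}
  & Hardness of FA universality\\[1mm]
Decidability & Inclusion of rational trace languages \cite{AH89}
  & Part of the upper bound\\[1mm]
One block & Complexity of Parikh image inclusion \cite{Huynh85}
  & Lemmas~\ref{lem:euler} and~\ref{lem:carry}\\[1mm]
Sequences of blocks & A search over sets of states, with bounds on
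  representing \cite{KT10}, complementing \cite{Huynh80} and comparing
  \cite{Huynh86} semilinear sets
  & One FA inclusion test
\end{tabular}
\caption{Ingredients of the two proofs of Theorem~\ref{thm:main}}
\label{tab:comparison}
\end{table}

The case of one block has a literature of its own. Huynh
\cite{Huynh85} placed inclusion of Parikh images in coNEXPTIME, and
Haase and Hofman \cite{HH16} proved the matching lower bound.
Kopczy\'nski and To \cite{KT10,Kop15} obtained better bounds for fixed
alphabets. These upper bounds first represent a Parikh image as a
semilinear set of controlled size, and then bound the smallest vector
on which two such sets differ. Quoting them shortens a proof about
quiescent consistency but leaves both steps inside the citation. Our
proof of Theorem~\ref{thm:main} takes neither step.
Lemma~\ref{lem:pump} plays the role of the second, and determinant
estimates like the one it uses are standard in this work.

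Decidability of equivalence and inclusion for rational trace languages
with a transitive independence relation goes back to Bertoni et
al.~\cite{BMS82}; see also \cite{AH89}. The recent treatment by Xu et
al.~\cite{Xu26} is close to ours in that it too ends by comparing
ordinary regular languages. It gets there by splitting the Parikh
images of blocks into Boolean atoms, which requires Parikh's theorem
and the closure of semilinear sets under complement. The binary
encoding is fixed in advance, so each automaton is translated on its
own.

Finally, Lemma~\ref{lem:euler} underlies the Presburger description of
Parikh images by Seidl et al.~\cite{SSMH04}, and the carries in
$\calB_{p,q}$ are those of the automata for linear equations of Boudet
and Comon \cite{BC96}, which follow an idea of B\"uchi \cite{Buchi60}.
Lemma~\ref{lem:carry} should be regarded as a combination of these two
constructions. What we have added is their use block by block, which
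turns the whole correctness problem into the single
inclusion~\eqref{eq:main}.

\begin{thebibliography}{99}\small

\bibitem{AH89} IJ.~J. Aalbersberg and H.~J. Hoogeboom.
Characterizations of the decidability of some problems for regular
trace languages. \emph{Mathematical Systems Theory}, 22:1--19, 1989.

\bibitem{AHS94} J.~Aspnes, M.~Herlihy and N.~Shavit. Counting networks.
\emph{Journal of the ACM}, 41(5):1020--1048, 1994.

\bibitem{BMS82} A.~Bertoni, G.~Mauri and N.~Sabadini. Equivalence and
membership problems for regular trace languages. In \emph{ICALP},
LNCS 140, pages 61--71, 1982.

\bibitem{BC96} A.~Boudet and H.~Comon. Diophantine equations,
Presburger arithmetic and finite automata. In \emph{CAAP}, LNCS 1059,
pages 30--43, 1996.

\bibitem{Buchi60} J.~R. B\"uchi. Weak second-order arithmetic and
finite automata. \emph{Z. Math. Logik Grundlagen Math.}, 6:66--92,
1960.

\bibitem{Derrick14} J.~Derrick, B.~Dongol, G.~Schellhorn, B.~Tofan,
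O.~Travkin and H.~Wehrheim. Quiescent consistency: defining and
verifying relaxed linearizability. In \emph{FM}, 2014.

\bibitem{DH15} B.~Dongol and R.~M. Hierons. Decidability and complexity
for quiescent consistency and its variations. arXiv:1511.08447,
November 2015.

\bibitem{DH16} B.~Dongol and R.~M. Hierons. Decidability and complexity
for quiescent consistency. In \emph{LICS}, pages 116--125, 2016.

\bibitem{DH17} B.~Dongol and R.~M. Hierons. Decidability and complexity
for quiescent consistency and its variations. \emph{Information and
Computation}, 257, 2017. doi:10.1016/j.ic.2017.09.012.

\bibitem{FT87} A.~Frank and \'E.~Tardos. An application of simultaneous
Diophantine approximation in combinatorial optimization.
\emph{Combinatorica}, 7(1):49--65, 1987.

\bibitem{HH16} C.~Haase and P.~Hofman. Tightening the complexity of
equivalence problems for commutative grammars. In \emph{STACS}, 2016.
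arXiv:1506.07774.

\bibitem{Huynh80} D.~T. Huynh. The complexity of semilinear sets. In
\emph{ICALP}, 1980.

\bibitem{Huynh85} D.~T. Huynh. The complexity of equivalence problems
for commutative grammars. \emph{Information and Control}, 66:103--121,
1985.

\bibitem{Huynh86} D.~T. Huynh. A simple proof for the $\Sigma_2^p$
upper bound of the inequivalence problem for semilinear sets.
\emph{Elektronische Informationsverarbeitung und Kybernetik},
22:147--156, 1986.

\bibitem{Kop15} E.~Kopczy\'nski. Complexity of problems of commutative
grammars. \emph{Logical Methods in Computer Science}, 11(1:9), 2015.

\bibitem{KT10} E.~Kopczy\'nski and A.~W. To. Parikh images of grammars:
complexity and applications. In \emph{LICS}, 2010.

\bibitem{MS72} A.~R. Meyer and L.~J. Stockmeyer. The equivalence
problem for regular expressions with squaring requires exponential
space. In \emph{Symposium on Switching and Automata Theory}, pages
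125--129, 1972.

\bibitem{Savitch70} W.~J. Savitch. Relationships between
nondeterministic and deterministic tape complexities. \emph{Journal of
Computer and System Sciences}, 4(2):177--192, 1970.

\bibitem{Schrijver86} A.~Schrijver. \emph{Theory of Linear and Integer
Programming}. Wiley, 1986.

\bibitem{SSMH04} H.~Seidl, T.~Schwentick, A.~Muscholl and P.~Habermehl.
Counting in trees for free. In \emph{ICALP}, 2004.

\bibitem{Xu26} H.~Xu, C.~Zhou, D.~Walker and Z.~Kincaid. Kleene algebra
with transitive commutativity conditions. arXiv:2607.09635, 2026.

\end{thebibliography}

\end{document}
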